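\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\rn}{\mathbb{R}^n}
\newcommand{\LO}{L_{\gamma,\alpha}}
\newcommand{\h}{H^{\frac{\alpha}{2}}_0(\mathbb{R}^n)}
\newcommand{\homega}{H_0^{\frac{\alpha}{2}}(\Omega)}
\newcommand{\lm}{\lambda_{\mathrm{mass}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cC}{\mathcal{C}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title[Sharpness and failure of the positive mass condition]{Sharpness and failure of the positive mass condition for fractional Hardy-Schr\"odinger operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\LO=(-\Delta)^{\frac\alpha2}-\gamma|x|^{-\alpha}$, $0<\alpha<2$. Ghoussoub, Robert, Shakerian and Zhao proved that, for $\gamma$ above a critical value, the Dirichlet problem $(\LO-\lambda)u=|x|^{-s}u^{2^\star_\alpha(s)-1}$ has a least-energy solution when the mass $m^\alpha_{\gamma,\lambda}(\Omega)$ is positive. We show that on a ball centered at the singularity, positive mass is necessary for the existence of any positive solution, whatever its energy. This gives the exact range of solvability, and includes the fractional Brezis-Nirenberg problem $\gamma=s=0$ in dimensions $\alpha<n<2\alpha$. On a general domain, and for $(\gamma,s)\neq(0,0)$, we prove an alternative: either positive mass is necessary for the existence of least-energy solutions, or these exist also at the threshold value of $\lambda$. The second case occurs, with negative mass, on every smooth bounded domain once the singularity is close enough to the boundary. The last statement holds for $\alpha=2$ as well, where it disproves a conjecture of Ghoussoub and Robert.
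\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the operator $\LO:=(-\Delta)^{\frac\alpha2}-\frac{\gamma}{|x|^\alpha}$ on a smooth bounded domain $\Omega\subset\rn$ containing $0$, and with the critical problem
\begin{equation}\label{P}
\left\{\begin{array}{ll}
\displaystyle \LO u-\lambda u=\frac{u^{p-1}}{|x|^s}&\hbox{in }\Omega,\\[2mm]
u\geq 0,\ u\not\equiv0&\hbox{in }\Omega,\\
u=0&\hbox{in }\rn\setminus\Omega,
\end{array}\right.
\qquad p:=2^\star_\alpha(s)=\frac{2(n-s)}{n-\alpha}.
\end{equation}
Unless we explicitly allow $\alpha=2$, the parameters satisfy
\begin{equation}\label{cond}
0\le s<\alpha<2,\qquad n>\alpha,\qquad 0\le\gamma<\gamma_H(\alpha):=2^\alpha\frac{\Gamma^2(\frac{n+\alpha}{4})}{\Gamma^2(\frac{n-\alpha}{4})}.
\end{equation}
Let $\h$ be the completion of $C_c^\infty(\rn)$ for the norm $\|(-\Delta)^{\frac\alpha4}u\|_{L^2}$, and let $\homega$ be the closure of $C_c^\infty(\Omega)$ in it. Since $\gamma_H(\alpha)$ is the sharp Hardy constant,
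$$\langle u,v\rangle:=\int_{\rn}(-\Delta)^{\frac\alpha4}u\,(-\Delta)^{\frac\alpha4}v\,dx-\gamma\int_{\rn}\frac{uv}{|x|^\alpha}\,dx$$
is an equivalent scalar product, whose norm we denote by $\|\cdot\|$. Solutions of \eqref{P} are always weak solutions in $\homega$. We write $\lambda_1=\lambda_1(\Omega)$ for the first Dirichlet eigenvalue of $\LO$, and we set
$$\mu_\lambda(\Omega):=\inf_{u\in\homega\setminus\{0\}}\frac{\|u\|^2-\lambda\int_\Omega u^2\,dx}{\left(\int_\Omega\frac{|u|^p}{|x|^s}\,dx\right)^{2/p}},\qquad \mu:=\inf_{u\in\h\setminus\{0\}}\frac{\|u\|^2}{\left(\int_{\rn}\frac{|u|^p}{|x|^s}\,dx\right)^{2/p}}>0.$$
If $\lambda<\lambda_1$ and $u$ is an extremal for $\mu_\lambda(\Omega)$, then a multiple of $|u|$ is a least-energy solution of \eqref{P}.

\medskip\noindent The equation $\LO u=0$ on $\rn\setminus\{0\}$ has the two solutions $|x|^{-\beta_\pm}$, where $\beta_-<\beta_+=n-\alpha-\beta_-$ are the roots in $[0,n-\alpha]$ of
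$$\Psi(\beta):=2^\alpha\frac{\Gamma(\frac{n-\beta}{2})\Gamma(\frac{\alpha+\beta}{2})}{\Gamma(\frac{n-\beta-\alpha}{2})\Gamma(\frac\beta2)}=\gamma .$$
The number $\gamma_{crit}(\alpha)$ of \cite{GRSZ} is such that, under \eqref{cond},
$$\gamma>\gamma_{crit}(\alpha)\quad\Longleftrightarrow\quad\beta_+<\frac n2 .$$
When $n<2\alpha$, this holds for all admissible $\gamma$. Our starting point is the following result.

\begin{theorem}[Ghoussoub-Robert-Shakerian-Zhao \cite{GRSZ}]\label{th:GRSZ}
Let $0\le\lambda<\lambda_1$.
\begin{enumerate}
\item One has $\mu_0(\Omega)=\mu$, and $\mu_\lambda(\Omega)$ is attained whenever $\mu_\lambda(\Omega)<\mu$.
\item If $\gamma\le\gamma_{crit}(\alpha)$ and $\lambda>0$, then $\mu_\lambda(\Omega)$ is attained.
\item If $\gamma>\gamma_{crit}(\alpha)$, there is a unique solution $H_\lambda\geq0$ of $(\LO-\lambda)H_\lambda=0$ in $\Omega\setminus\{0\}$ such that $H_\lambda-\eta|x|^{-\beta_+}\in\homega$, where $\eta\in C^\infty_c(\Omega)$ equals $1$ near $0$. For a real number $m_\lambda=m^\alpha_{\gamma,\lambda}(\Omega)$, called the mass, it satisfies
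\begin{equation}\label{def:mass}
H_\lambda(x)=|x|^{-\beta_+}+(m_\lambda+o(1))|x|^{-\beta_-}\quad\hbox{as }x\to0 .
\end{equation}
\item If $\gamma>\gamma_{crit}(\alpha)$, $\lambda>0$ and $m_\lambda>0$, then $\mu_\lambda(\Omega)$ is attained.
\end{enumerate}
\end{theorem}

Item (2) covers every $\lambda\in(0,\lambda_1)$, so we only consider $\gamma>\gamma_{crit}(\alpha)$, and we ask what happens when $m_\lambda\le0$. By Proposition \ref{prop:mass} below, the mass increases with $\lambda$ and vanishes at exactly one point $\lm(\Omega)\in(0,\lambda_1)$. Our first result settles the question on the unit ball $B=B_1(0)$, for all solutions of \eqref{P} and not only for minimizers.

\begin{theorem}\label{th:ball}
Let $\Omega=B$, $\gamma>\gamma_{crit}(\alpha)$ and $0<\lambda<\lambda_1(B)$. The following are equivalent:
\begin{enumerate}
\item problem \eqref{P} has a solution;
\item $\mu_\lambda(B)$ is attained;
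\item $m^\alpha_{\gamma,\lambda}(B)>0$, that is, $\lambda>\lm(B)$.
\end{enumerate}
\end{theorem}

This is the nonlocal counterpart of the theorem of Brezis-Nirenberg \cite{BN} that, on a ball of $\R^3$, positive solutions exist exactly for $\lambda_1/4<\lambda<\lambda_1$. Jannelli \cite{J} treated the ball for the Laplacian with a Hardy term. For $\alpha<2$, $\gamma=s=0$ and $n<2\alpha$, existence for $\lambda$ close to $\lambda_1$ is due to Servadei-Valdinoci \cite{SV}. In the same case, De Nitti-K\"onig \cite{DK} extended a theorem of Druet \cite{D} by showing that minimizers exist if and only if the mass is positive at some point of the domain. A Hartree version of this was recently obtained by Vaira-Wu-Yang \cite{VWY}. These results do not exclude solutions of higher energy, while the Pohozaev-type obstructions of Fall-Weth \cite{FW} and Ros-Oton-Serra \cite{RS2} do not apply to \eqref{P} when $\lambda>0$. To our knowledge, the implication (1)$\Rightarrow$(3) is new even for $\gamma=s=0$.

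\medskip\noindent For a general domain, put
$$E(\Omega):=\{\lambda\in(0,\lambda_1):\ \mu_\lambda(\Omega)\hbox{ is attained}\},\qquad \lambda^*(\Omega):=\sup\{\lambda\geq0:\ \mu_\lambda(\Omega)=\mu\}.$$
The function $\lambda\mapsto\mu_\lambda(\Omega)$ is nonincreasing, vanishes at $\lambda_1$, and is Lipschitz by H\"older's inequality. If it is attained at $\lambda$, then $\mu_{\lambda'}(\Omega)<\mu_\lambda(\Omega)$ for all $\lambda'>\lambda$. Hence Theorem \ref{th:GRSZ} gives
\begin{equation}\label{basic}
\mu_{\lambda^*}(\Omega)=\mu,\qquad(\lambda^*,\lambda_1)\subset E(\Omega)\subset[\lambda^*,\lambda_1),\qquad\lambda^*\le\lm .
\end{equation}

\begin{theorem}\label{th:alt}
Let $\gamma>\gamma_{crit}(\alpha)$.
\begin{enumerate}
\item For all $u\in\homega$,
\begin{equation}\label{remainder}
\|u\|^2\geq\mu\left(\int_\Omega\frac{|u|^p}{|x|^s}\,dx\right)^{\frac2p}+\lm(B)\left(\frac{|B|}{|\Omega|}\right)^{\frac\alpha n}\int_\Omega u^2\,dx ,
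\end{equation}
and the last constant is optimal on balls centered at $0$. In particular, $\lambda^*(\Omega)>0$.
\item Suppose $(\gamma,s)\neq(0,0)$. If $\lambda^*<\lm$, then $\mu_{\lambda^*}(\Omega)$ is attained. Consequently,
$$\hbox{either}\quad E(\Omega)=(\lm,\lambda_1)\quad\hbox{or}\quad E(\Omega)=[\lambda^*,\lambda_1).$$
\end{enumerate}
\end{theorem}

The centered ball belongs to the first case. The next theorem shows that a translation takes any domain, including a ball, to the second. The interval provided by the positive mass condition then covers an arbitrarily small proportion of $E(\Omega)$.

\begin{theorem}\label{th:neg}
Assume \eqref{cond}, with $\alpha=2$ also allowed, and let $\beta_+<\frac n2$ and $(\gamma,s)\neq(0,0)$. Let $D\subset\rn$ be a smooth bounded domain. There are $C,d_0>0$ such that, if $x_0\in D$, $d:=\operatorname{dist}(x_0,\partial D)<d_0$ and $\Omega:=D-x_0$, then
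$$\lambda_1-\lambda^*\geq C^{-1},\qquad\lambda_1-\lm\le Cd^{\,\beta_+-\beta_-},\qquad m_{\lambda^*}\le-C^{-1}d^{-(\beta_+-\beta_-)},$$
and $E(\Omega)=[\lambda^*,\lambda_1)$.
\end{theorem}

For $\alpha=2$, Ghoussoub-Robert \cite[Theorem 3]{GR} proved that $m_{\lambda^*}=0$ if $\mu_{\lambda^*}(\Omega)$ is not attained. Theorem \ref{th:alt}(2) is the fractional version of that statement. They went on to conjecture that $\mu_{\lambda^*}(\Omega)$ is never attained, so that one would always have $\lambda^*=\lm$. By Theorem \ref{th:neg}, both assertions are false. We do not decide, on a general domain, whether there is an extremal at $\lambda^*$ when $\lambda^*=\lm$. For $0<\lambda<\lambda_1$, the results compare as follows.

\medskip
\begin{center}\small
\begin{tabular}{|l|l|l|l|}
\hline
Hardy term&Domain&Extremals&Reference\\ \hline
$\gamma\le\gamma_{crit}$&any&always&\cite{GRSZ}\\ \hline
$\gamma>\gamma_{crit}$&any&if $m_\lambda>0$&\cite{GRSZ}\\ \hline
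$\gamma>\gamma_{crit}$&centered ball&iff $m_\lambda>0$&Theorem \ref{th:ball}\\ \hline
$\gamma>\gamma_{crit}$, $\gamma+s>0$&$0$ near $\partial\Omega$&iff $\lambda\geq\lambda^*$, with $m_{\lambda^*}<0$&Theorem \ref{th:neg}\\ \hline
\end{tabular}
\end{center}

\medskip\noindent In the local case, non-existence on the ball comes from an ordinary differential equation and a well-chosen multiplier, and neither is available here. Instead, we compare a solution $u$ with the function $w$ solving $\LO w=|x|^{-s}u^{p-1}$ on all of $\rn$. We prove that $|x|^{\beta_-}(u-w)$ is radially nonincreasing in $B$, and that it is nonpositive if the mass is. These two facts are incompatible with the invariance of the critical term under dilations. The same comparison, together with a formula for the mass as a difference of two energies, yields Theorem \ref{th:alt}(2). No nondegeneracy of the extremals on $\rn$ is needed.

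\section{The inverse of $\LO$ on $\rn$}\label{sec:rn}

In this section $0<\alpha\le2$. We set
$$\nu:=\frac{n-\alpha}{2},\quad b:=\frac{n+\alpha}{2},\quad\sigma:=\frac{\beta_+-\beta_-}{2},\quad h(x):=|x|^{-\beta_-},\quad S(x):=|x|^{-\beta_+}.$$
Thus $\beta_\pm=\nu\pm\sigma$ and $0<\sigma\le\nu$. The condition $\beta_+<\frac n2$ means that $\sigma<\frac\alpha2$, or that $S\in L^2_{loc}(\rn)$. We let $dV:=|x|^{-n}dx$, and $\|\cdot\|_q$ always denotes the norm of $L^q(\rn,dV)$. Spaces such as $L^2(\Omega)$ refer to Lebesgue measure, and their elements are extended by zero. With
$$\tilde u:=|x|^\nu u\quad\hbox{and}\quad F^\sharp:=|x|^bF,$$
we have
$$\int\frac{u^2}{|x|^\alpha}\,dx=\|\tilde u\|_2^2,\qquad\int\frac{|u|^p}{|x|^s}\,dx=\|\tilde u\|_p^p,\qquad\int Fu\,dx=\int F^\sharp\tilde u\,dV.$$
Radial functions will often be viewed as functions of $t=\ln|x|$. Then $dV$ becomes $\omega_{n-1}dt$, where $\omega_{n-1}$ is the measure of the unit sphere.

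Since $\Omega$ is smooth, $\homega$ consists of the elements of $\h$ that vanish a.e.\ outside $\Omega$. Since $n>\alpha$, test functions vanishing near $0$ are dense in both spaces. Let $P$ be the $\langle\cdot,\cdot\rangle$-orthogonal projection onto $\homega$, and $P^\perp:=I-P$. Let $X:=\{F:\ F^\sharp\in L^2(dV)\}$, a space that contains $L^2(\Omega)$. For $F\in X$, Hardy's inequality allows us to define $GF\in\h$ by
$$\langle GF,v\rangle=\int_{\rn}Fv\,dx\quad\hbox{for all }v\in\h .$$
Then $G_\Omega F:=PGF$ solves the Dirichlet problem in $\Omega$, and
\begin{equation}\label{sym}
\int F\,P^\perp GF'\,dx=\langle P^\perp GF,P^\perp GF'\rangle\quad\hbox{for }F,F'\in X.
\end{equation}
As $\langle v,v^-\rangle\le-\|v^-\|^2$, the \emph{maximum principle} holds: if $v\in\h$ is nonnegative outside $\Omega$ and $\langle v,\psi\rangle\geq0$ for all nonnegative $\psi\in\homega$, then $v\geq0$. The same is true with $\rn$ in place of $\Omega$. Therefore
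\begin{equation}\label{comp}
0\le G_\Omega F\le GF\quad\hbox{for }0\le F\in X.
\end{equation}
Finally, we define $T$ on $L^2(dV)$ by $T(F^\sharp):=\widetilde{GF}$. This operator is bounded, preserves positivity, and commutes with dilations and orthogonal transformations.

The expansion of the radial kernel of $T$ in exponentials is due to Ao, Chan, DelaTorre, Fontelos, Gonz\'alez and Wei \cite{A1,A2}. We give a short proof, since we depend on the signs of the coefficients and on \eqref{cancel}.

\begin{proposition}\label{prop:g}
For radial $\phi\in L^2(dV)$, one has $T\phi=g*\phi$ in the variable $t$, where
$$g(t)=\sum_{j\geq0}A_je^{-\tau_j|t|}\in L^1(\R),\qquad A_j>0,\qquad\tau_0=\sigma<b<\tau_1<\tau_2<\cdots.$$
For $\alpha=2$, only the term $j=0$ is present. For $\alpha<2$,
\begin{equation}\label{cancel}
\sum_{j\geq0}\frac{2A_j\tau_j}{\tau_j^2-b^2}=0 .
\end{equation}
\end{proposition}

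\begin{proof}
The Mellin diagonalization of Herbst and Yafaev \cite{H,Y} states that, for radial $u$,
$$\|u\|^2=\frac{\omega_{n-1}}{2\pi}\int_\R\big(\Psi(\nu+i\xi)-\gamma\big)\left|\int_\R e^{-i\xi t}\tilde u(t)\,dt\right|^2d\xi .$$
So $T$ acts on radial functions as the Fourier multiplier $(\Psi(\nu+i\xi)-\gamma)^{-1}$. For $\alpha=2$ this multiplier is $(\xi^2+\sigma^2)^{-1}$, and we are done.

Let $\alpha<2$. By the product formula for the Gamma function, $\Psi(\nu+\zeta)=\Phi(-\zeta^2)$, where
$$\Phi(z):=\gamma_H(\alpha)\prod_{k\geq0}\frac{1+z(\nu+2k)^{-2}}{1+z(b+2k)^{-2}}.$$
For $\operatorname{Im}z>0$, the argument of the $k$-th factor is the angle under which the interval $[-(b+2k)^2,-(\nu+2k)^2]$ is seen from $z$. These intervals are disjoint because $b<\nu+2$. Hence $0<\arg\Phi(z)<\pi$, and the meromorphic function $M:=(\Phi-\gamma)^{-1}$ maps the upper half-plane into the lower one.

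Recall that $\Psi$ is strictly decreasing on $[\nu,2\nu]$ (see \cite{FLS}), that $\Phi\geq\gamma_H(\alpha)$ on $[0,\infty)$, and that $\Phi(\xi^2)\sim|\xi|^\alpha$ at infinity. So $M$ is positive on $(-\sigma^2,\infty)$, tends to $0$ at $+\infty$, and has a pole at $-\sigma^2$. It follows that $M(\cdot-\sigma^2)$ is a Stieltjes function \cite[Chapter 7]{SSV}. That is, $M(z)=\int_{[\sigma^2,\infty)}(z+r)^{-1}d\rho(r)$ for a nonnegative measure $\rho$. As $M$ is meromorphic and real on the real axis, the inversion formula shows that $\rho$ consists of atoms corresponding to the poles $-\tau_j^2$ of $M$. Away from these poles we get
$$M(z)=\sum_{j\geq0}\frac{2A_j\tau_j}{z+\tau_j^2},\qquad A_j>0,\quad\tau_0=\sigma .$$
Thus $\int g\,dt=M(0)<\infty$, and the Fourier transform of $g$ is $M(\xi^2)$.

Now $\Phi(-\zeta^2)<\gamma$ for $\sigma<\zeta\le\nu$. For $\nu<\zeta<b$ only the factor $k=0$ is negative, so that $\Phi(-\zeta^2)<0\le\gamma$. Lastly, $\Phi$ has a pole at $-b^2$. Therefore $\tau_1>b$ and $M(-b^2)=0$, which is \eqref{cancel}.
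\end{proof}

The function $g_\sigma(t):=e^{\sigma t}g(t)$ is thus nonincreasing on $(0,\infty)$, with limit $A_0$. For nonnegative radial $\phi\in L^2(dV)$,
\begin{equation}\label{radial}
|x|^\sigma T\phi(x)=\frac1{\omega_{n-1}}\int_{\rn}g_\sigma\Big(\ln\frac{|x|}{|y|}\Big)\,|y|^\sigma\phi(y)\,dV(y).
\end{equation}
Note that $|y|^\sigma F^\sharp\,dV=Fh\,dy$. We put $c_0:=A_0/\omega_{n-1}$.

\begin{lemma}\label{lem:T}
Let $0\le\phi\in L^2(dV)$ and $0<\theta<\sigma<\tau$.
\begin{enumerate}
\item If $\phi\le|x|^{-\theta}$, then $T\phi\le C_\theta|x|^{-\theta}$.
\item If $\phi\le\min(1,|x|^{-\tau})$, then $T\phi\le C_\tau|x|^{-\sigma}$. If in addition $\phi$ is radial, then $|x|^\sigma T\phi(x)\to c_0\int|y|^\sigma\phi\,dV$ as $|x|\to\infty$.
\item If $\phi\le\min(1,|x|^{\tau})$, then $T\phi\le C_\tau|x|^{\sigma}$. In particular, $G\one_{B_R}\le C_Rh$.
\end{enumerate}
\end{lemma}

\begin{proof}
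If $\phi\le\phi_1$ with $\phi_1$ radial and continuous on $\rn\setminus\{0\}$, then $T\phi\le g*\phi_1$, as one sees by truncating both functions to annuli. Item (1) follows, since $\int e^{\theta t}g\,dt<\infty$. For (2), note that $g_\sigma$ is integrable on $[-1,1]$, is bounded elsewhere, and tends to $A_0$ at $+\infty$. The function $e^{\sigma t}\min(1,e^{-\tau t})$ is bounded, integrable, and tends to $0$ at $+\infty$. Both assertions then follow from \eqref{radial} and dominated convergence. Item (3) follows from (2) by the change $t\mapsto-t$.
\end{proof}

\section{Bounds on solutions and on minimizing sequences}

Here $\alpha<2$, and $C_{n,\alpha}$ is the constant in the singular integral defining $(-\Delta)^{\frac\alpha2}$. The ground state representation of Frank-Lieb-Seiringer \cite[Proposition 4.1]{FLS}, extended to $\h$ by density, reads
\begin{equation}\label{gsr}
\|u\|^2=\frac{C_{n,\alpha}}2\int_{\rn}\int_{\rn}\frac{|\tilde u(x)-\tilde u(y)|^2}{|x-y|^{n+\alpha}}\frac{dx}{|x|^\nu}\frac{dy}{|y|^\nu}+(\gamma_H(\alpha)-\gamma)\|\tilde u\|_2^2 .
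\end{equation}
In particular, if $\vartheta$ is Lipschitz and $\vartheta(0)=0$, then $|x|^{-\nu}\vartheta(\tilde u)\in\h$. The three lemmas below adapt to \eqref{gsr} classical arguments of Stampacchia \cite{St}, Brezis-Kato \cite{BK} and Lions \cite{L}, respectively. We fix $q>\max\{2,\frac p{p-2}\}$.

\begin{lemma}\label{lem:St}
For $\phi\in L^2(dV)\cap L^q(dV)$, one has $\|T\phi\|_\infty\le C(\|\phi\|_2+\|\phi\|_q)$.
\end{lemma}

\begin{proof}
We may assume that $\phi\geq0$ and $\|\phi\|_2+\|\phi\|_q\le1$. Let $\psi:=T\phi$ and $a(l):=V(\{\psi>l\})$, so that $a(1)\le\|\psi\|_2^2\le C$. For $l\geq1$, test the equation with the function $v$ given by $\tilde v=(\psi-l)^+$. By \eqref{gsr},
$$\mu\|\tilde v\|_p^2\le\|v\|^2\le\int\phi\tilde v\,dV\le\|\tilde v\|_p\,a(l)^{1-\frac1p-\frac1q}.$$
Hence $(l'-l)^pa(l')\le Ca(l)^{p-1-p/q}$ for $l'>l$. As $p-1-p/q>1$, Stampacchia's iteration lemma gives $a(l)=0$ for some $l\le C$.
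\end{proof}

\begin{lemma}\label{lem:bound}
Let $u_k$ solve \eqref{P} with $\lambda=\lambda_{(k)}\in[0,\lambda_1)$. Suppose that, for some $r_k>0$, the functions $U_k:=r_k^\nu u_k(r_k\,\cdot)$ converge in $\h$. Then $(\tilde U_k)$ is bounded in $L^\infty$. Moreover, for every $\delta>0$ there is $R>1$ such that, for large $k$, one has $\tilde U_k\le\delta$ outside $\{R^{-1}\le|x|\le R\}$.

In particular, if $u$ solves \eqref{P}, then $\tilde u$ is bounded and tends to $0$ at the origin.
\end{lemma}

\begin{proof}
Let $\varphi_k:=\tilde U_k$ and $\Lambda:=\lambda_1(\operatorname{diam}\Omega)^\alpha$. For $0\le v\in H_0^{\frac\alpha2}(r_k^{-1}\Omega)$,
\begin{equation}\label{sub}
\langle U_k,v\rangle\le\int(\Lambda\varphi_k+\varphi_k^{p-1})\,\tilde v\,dV .
\end{equation}
For real $j\geq0$ and $l>0$, let $\vartheta_1(y):=y\min(y,l)^{2j}$ and $\vartheta_2(y):=y\min(y,l)^j$, $y\geq0$. Since $(\vartheta_2')^2\le(j+1)^2\vartheta_1'$, the Cauchy-Schwarz inequality gives
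$$(\vartheta_2(y)-\vartheta_2(y'))^2\le(j+1)^2(y-y')(\vartheta_1(y)-\vartheta_1(y')).$$
Take $\tilde v=\vartheta_1(\varphi_k)$ in \eqref{sub} and put $\psi:=\vartheta_2(\varphi_k)$. By \eqref{gsr}, for any $K>0$,
\begin{align*}
\frac{\mu}{(j+1)^2}\|\psi\|_p^2&\le\int(\Lambda+\varphi_k^{p-2})\psi^2\,dV\\
&\le(\Lambda+K^{p-2})\|\psi\|_2^2+\|\varphi_k\one_{\{\varphi_k>K\}}\|_p^{p-2}\|\psi\|_p^2 .
\end{align*}
Since $(\varphi_k)$ converges in $L^p(dV)$, the last term is absorbed on the left for some $K$ independent of $k$ and $l$. Letting $l\to\infty$, we get $\|\varphi_k\|_{p(j+1)}\le C_j\|\varphi_k\|_{2(j+1)}$. By iteration, $(\varphi_k)$ is bounded in $L^r(dV)$ for all $2\le r<\infty$, and by interpolation it converges in each of these spaces.

Thus $\chi_k:=\Lambda\varphi_k+\varphi_k^{p-1}$ converges to some $\chi\geq0$ in $L^2(dV)\cap L^q(dV)$. By \eqref{sub} and the maximum principle, $\varphi_k\le T\chi_k$. By Lemma \ref{lem:St}, $T\chi_k\to T\chi$ in $L^\infty$. The same lemma shows that $T\chi$ is a uniform limit of functions $T\chi'$, with $\chi'\geq0$ bounded and compactly supported in $\rn\setminus\{0\}$. By Lemma \ref{lem:T}, these functions tend to zero at $0$ and at infinity, and so does $T\chi$. The last assertion is the case of a constant sequence.
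\end{proof}

\begin{lemma}\label{lem:cc}
Let $(\gamma,s)\neq(0,0)$, and let $0\le v_k\in\h$ satisfy $\|\tilde v_k\|_p=1$ and $\|v_k\|^2\to\mu$. Then there are $r_k>0$ such that a subsequence of $r_k^\nu v_k(r_k\,\cdot)$ converges in $\h$ to a positive radial extremal for $\mu$.
\end{lemma}

\begin{proof}
We first find $r\in(2,\frac{2n}{n-\alpha})$ such that $\liminf\|\tilde v_k\|_r>0$. If $s>0$, take $r=p$. If $s=0$, and so $\gamma>0$, take any $r\in(2,p)$ and suppose that $\|\tilde v_k\|_r\to0$ along a subsequence. Define $w_k$ by $\tilde w_k=(\tilde v_k-1)^+$. Then $\|w_k\|\le\|v_k\|$ by \eqref{gsr}, and both $\|\tilde v_k-\tilde w_k\|_p^p$ and $\|\tilde w_k\|_2^2$ are at most $\|\tilde v_k\|_r^r$. Testing the fractional Sobolev inequality with $w_k$, we find that its best constant is at most $\mu$. But $\mu$ is strictly smaller than that constant, as one sees by inserting a Sobolev extremal in the definition of $\mu$.

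Next let $\mathcal A_j:=\{2^j<|x|<2^{j+1}\}$, $j\in\mathbb Z$. The Sobolev inequality on $\mathcal A_0$ and scaling give
$$\Big(\int_{\mathcal A_j}\tilde v_k^r\,dV\Big)^{\frac2r}\le C\int_{\mathcal A_j}\int_{\mathcal A_j}\frac{|v_k(x)-v_k(y)|^2}{|x-y|^{n+\alpha}}\,dx\,dy+C\int_{\mathcal A_j}\tilde v_k^2\,dV .$$
Summing in $j$, we get $\|\tilde v_k\|_r^r\le C\sup_j(\int_{\mathcal A_j}\tilde v_k^r\,dV)^{1-2/r}$. After dilating, we may therefore assume that $\int_{\mathcal A_0}\tilde v_k^r\,dV\geq c>0$. Since $r$ is subcritical, a subsequence converges weakly and a.e.\ to some $v\neq0$. With $a:=\|\tilde v\|_p^p\in(0,1]$, the Brezis-Lieb lemma \cite{BL} yields
\begin{equation}\label{BL}
\mu=\|v\|^2+\lim_{k\to\infty}\|v_k-v\|^2\geq\mu\big(a^{2/p}+(1-a)^{2/p}\big).
\end{equation}
Hence $a=1$, $v$ is an extremal, and the convergence is strong. By Ghoussoub-Shakerian \cite{GS}, every nonnegative extremal for $\mu$ is positive and radial when $(\gamma,s)\neq(0,0)$.
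\end{proof}

\section{The mass as a difference of two energies}\label{sec:mass}

From now on $\beta_+<\frac n2$. In this section we allow $\alpha=2$, in which case items (1), (3) and (4) of Theorem \ref{th:GRSZ} are found in \cite{GR}. On $L^2(\Omega)$, the operator $G_\Omega$ is compact, symmetric and positive, with norm $1/\lambda_1$. For $0\le\lambda<\lambda_1$, we set
$$K_\lambda:=(I-\lambda G_\Omega)^{-1}=\sum_{j\geq0}\lambda^jG_\Omega^j,\qquad\|K_\lambda\|_{L^2(\Omega)\to L^2(\Omega)}=\frac{\lambda_1}{\lambda_1-\lambda}.$$
Since $\beta_+>\nu$, we have $(1-\eta)S\in\h$. Let
$$Y:=P^\perp\big((1-\eta)S\big).$$
This is the only element of $\h$ that is orthogonal to $\homega$ and equal to $S$ outside $\Omega$.

By Theorem \ref{th:GRSZ}(3), $H_\lambda-S\in\h$ and $P^\perp(H_\lambda-S)=-Y$. Moreover $\LO(H_\lambda-S)=\lambda H_\lambda$ in $\Omega\setminus\{0\}$, with $H_\lambda\in L^2(\Omega)$. By the density of $C_c^\infty(\Omega\setminus\{0\})$, this means that $P(H_\lambda-S)=\lambda G_\Omega H_\lambda$. Therefore
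\begin{equation}\label{H}
H_\lambda-S=-Y+\lambda G_\Omega H_\lambda,\qquad H_0=S-Y,\qquad H_\lambda=K_\lambda H_0 .
\end{equation}
The maximum principle gives $Y\geq0$, so that $0\le H_0\le S$.

\begin{lemma}\label{lem:proj}
Let $w_k\in\h$ be such that $w_k\to S$ in $L^2_{loc}(\rn)$ and $\|P^\perp w_k\|$ is bounded. Then $P^\perp w_k\rightharpoonup Y$ weakly in $\h$, and $Pw_k\to H_0$ in $L^2(\Omega)$.
\end{lemma}

\begin{proof}
Any weak limit point of $(P^\perp w_k)$ is orthogonal to $\homega$ and equals $S$ outside $\Omega$, so it is $Y$. By Rellich's theorem, $Pw_k=w_k-P^\perp w_k\to S-Y$ in $L^2(\Omega)$.
\end{proof}

Fix a nonnegative, radially nonincreasing $\kappa\in C_c^\infty(B)$ with $\int\kappa h\,dx=1$, and let $\kappa_\epsilon(x):=\epsilon^{\beta_--n}\kappa(x/\epsilon)$. The probability densities $\kappa_\epsilon h$ concentrate at $0$ as $\epsilon\to0$.

\begin{proposition}\label{prop:mass}
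As $\epsilon\to0$, one has $G\kappa_\epsilon\to c_0S$ and $G_\Omega\kappa_\epsilon\to c_0H_0$ in $L^2(\Omega)$. For $0\le\lambda<\lambda_1$,
\begin{equation}\label{massformula}
m_\lambda=c_0\left(\lambda\int_\Omega H_0\,K_\lambda H_0\,dx-\|Y\|^2\right).
\end{equation}
The function $\lambda\mapsto m_\lambda$ is continuous and strictly increasing, $m_0<0$, and $m_\lambda\to+\infty$ as $\lambda\to\lambda_1$.
\end{proposition}

\begin{proof}
By scaling, $G\kappa_\epsilon(x)=\epsilon^{-\beta_+}(G\kappa)(x/\epsilon)$. By Lemma \ref{lem:T}(2), $0\le G\kappa_\epsilon\le CS$ and $G\kappa_\epsilon\to c_0S$ pointwise, hence in $L^2_{loc}(\rn)$. Let $Y_\epsilon:=P^\perp G\kappa_\epsilon$. The maximum principle gives $Y_\epsilon\le CY$. So, by \eqref{sym},
$$\|Y_\epsilon\|^2=\int\kappa_\epsilon Y_\epsilon\,dx\le C\int\kappa_\epsilon(S-H_0)\,dx,$$
which is bounded in view of \eqref{def:mass}. Lemma \ref{lem:proj} now gives $Y_\epsilon\rightharpoonup c_0Y$ and $G_\Omega\kappa_\epsilon\to c_0H_0$. By \eqref{def:mass} and \eqref{H},
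$$m_\lambda=\lim_{\epsilon\to0}\int\kappa_\epsilon(H_\lambda-S)\,dx=\lim_{\epsilon\to0}\Big(\lambda\int H_\lambda\,G_\Omega\kappa_\epsilon\,dx-\langle Y_\epsilon,Y\rangle\Big),$$
and \eqref{massformula} follows.

If $(e_j)$ is an orthonormal basis of Dirichlet eigenfunctions of $\LO$, with eigenvalues $\lambda_j$, then
$$\lambda\int_\Omega H_0\,K_\lambda H_0\,dx=\sum_{j\geq1}\frac{\lambda\lambda_j}{\lambda_j-\lambda}\Big(\int_\Omega H_0e_j\,dx\Big)^2 .$$
By the strong maximum principle we may take $e_1>0$, and then $\int H_0e_1\,dx>0$. Since $Y\neq0$, the remaining assertions follow.
\end{proof}

\section{Non-existence of solutions on the ball}

In this section $\alpha<2$, $\Omega=B$ and $0<\lambda<\lambda_1$. The monotonicity of a radial function refers to the variable $|x|$, and is understood up to null sets. Let $\cC$ be the cone of nonnegative, radial, nonincreasing functions in $X$ that vanish outside $B$.

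\subsection{Comparison with the problem on $\rn$}

\begin{lemma}\label{lem:mono}
Let $F\in\cC$. Then $GF/h$ is nonincreasing in $\rn$, and $P^\perp GF/h$ is nondecreasing in $B$. Consequently, $G_BF/h$ is nonincreasing and $G_BF\in\cC$.
\end{lemma}

\begin{proof}
Every $F\in\cC$ is a limit in $X$ of positive combinations of characteristic functions of centered balls. By scaling, it is enough to prove the first assertion for $F=\one_B$. In that case $F^\sharp=e^{bt}\one_{\{t<0\}}$ and $GF/h=e^{-\sigma t}(g*F^\sharp)(t)$. This function is continuous, and it decreases on $t\geq0$ because $g$ does. For $t<0$ and $0<\tau\neq b$,
$$\int_{-\infty}^0e^{-\tau|t-t'|}e^{bt'}\,dt'=\frac{e^{\tau t}}{b-\tau}+\frac{2\tau}{\tau^2-b^2}\,e^{bt}.$$
We multiply by $A_j$, with $\tau=\tau_j$, and sum. The series converge absolutely since $\sum A_j/\tau_j<\infty$, and the terms in $e^{bt}$ cancel by \eqref{cancel}. Thus
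$$e^{-\sigma t}(g*F^\sharp)(t)=\frac{A_0}{b-\sigma}-\sum_{j\geq1}\frac{A_j}{\tau_j-b}\,e^{(\tau_j-\sigma)t}\qquad\hbox{for }t<0 .$$
This is nonincreasing, because $A_j>0$ and $\tau_j>b>\sigma$ for $j\geq1$.

For the second assertion, let $0<a_1<a_1'<a_2<a_2'<1$. Let $\chi_i$ be the multiple of $\one_{\{a_i<|x|<a_i'\}}$ with $\int\chi_ih\,dx=1$. By \eqref{radial},
$$G\chi_i(x)=\frac{S(x)}{\omega_{n-1}}\int g_\sigma\Big(\ln\frac{|x|}{|y|}\Big)\chi_i(y)h(y)\,dy .$$
Since $g_\sigma$ is nonincreasing on $(0,\infty)$, we get $G\chi_2\geq G\chi_1$ outside $B$. The maximum principle then gives $P^\perp G(\chi_2-\chi_1)\geq0$ everywhere. By \eqref{sym},
$$\int(\chi_2h-\chi_1h)\,\frac{P^\perp GF}{h}\,dx=\int F\,P^\perp G(\chi_2-\chi_1)\,dx\geq0 .$$
We conclude by shrinking the intervals $(a_i,a_i')$ to Lebesgue points of the radial function $P^\perp GF/h$.

Finally, $G_BF=GF-P^\perp GF$ is nonnegative and vanishes outside $B$, and $h$ is nonincreasing since $\beta_-\geq0$.
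\end{proof}

For $F\in X$, let $R_\lambda F$ be the restriction to $B$ of $K_\lambda G_BF-GF$. This is the solution of $(\LO-\lambda)u=F$ in $B$ minus the solution of $\LO w=F$ in $\rn$. The operator $R_\lambda$ is bounded from $X$ to $L^2(B)$, and it is symmetric on $L^2(B)$.

\begin{proposition}\label{prop:R}
Let $F\in\cC$. Then $R_\lambda F/h$ is nonincreasing in $B$. If $m_\lambda\le0$, then $R_\lambda F\le0$ in $B$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:mono}, $u:=K_\lambda G_BF=\sum_{j\geq0}\lambda^jG_B^{j+1}F$ belongs to $\cC$. Since
$$R_\lambda F=\lambda G_Bu-P^\perp GF,$$
the same lemma gives the first assertion.

By Proposition \ref{prop:mass} and \eqref{H}, $R_\lambda\kappa_\epsilon\to c_0(H_\lambda-S)$ in $L^2(B)$. As $\kappa_\epsilon\in\cC$, the function $(H_\lambda-S)/h$ is nonincreasing in $B$. Its limit at $0$ is $m_\lambda$, so that
$$H_\lambda-S\le m_\lambda h\quad\hbox{in }B .$$
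Now let $F\in\cC$ be bounded. By the monotonicity of $R_\lambda F/h$ and the symmetry of $R_\lambda$,
\begin{align*}
\operatorname*{ess\,sup}_B\frac{R_\lambda F}{h}&=\lim_{\epsilon\to0}\int_B\kappa_\epsilon R_\lambda F\,dx=\lim_{\epsilon\to0}\int_BF\,R_\lambda\kappa_\epsilon\,dx\\
&=c_0\int_BF(H_\lambda-S)\,dx\le c_0m_\lambda\int_BFh\,dx .
\end{align*}
This proves the second assertion for bounded $F$. A general $F\in\cC$ is the limit in $X$ of the functions $\min(F,k)\in\cC$.
\end{proof}

\subsection{Symmetry of solutions}

The next lemma is an application of the moving plane method. For closely related statements, see Jarohs-Weth \cite{JW} and Barrios-Montoro-Sciunzi \cite{BMS}.

\begin{lemma}\label{lem:sym}
Every solution $u$ of \eqref{P} on $B$ is continuous on $\rn\setminus\{0\}$, positive and smooth in $B\setminus\{0\}$, radial, and nonincreasing.
\end{lemma}

\begin{proof}
Write the equation as $(-\Delta)^{\frac\alpha2}u=N(x,u)$, where
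$$N(x,y):=\gamma|x|^{-\alpha}y+\lambda y+|x|^{-s}y^{p-1}.$$
By Lemma \ref{lem:bound}, $u\le C|x|^{-\nu}$. The interior regularity theory and the strong maximum principle \cite{Si} show that $u$ is positive and smooth in $B\setminus\{0\}$, where the equation holds pointwise. If $\eta\in C_c^\infty(B)$ equals $1$ near $0$, then $(1-\eta)u$ has a bounded fractional Laplacian in $B$. It is therefore continuous on $\rn$ by \cite[Proposition 1.1]{RS1}.

Fix a unit vector $e$. For $\ell\in(0,1)$, let $\Sigma_\ell:=\{x\cdot e>\ell\}$ and let $\bar x$ be the reflection of $x$ across $\partial\Sigma_\ell$. Set
$$w_\ell(x):=u(x)-u(\bar x),\qquad O_\ell:=\{x\in\Sigma_\ell:\ w_\ell(x)>0\}\subset B .$$
For $x,y\in\Sigma_\ell$ we have $|\bar x|<|x|$ and
$$J(x,y):=|x-y|^{-n-\alpha}-|x-\bar y|^{-n-\alpha}>0 .$$
Let $\mathcal E$ be the bilinear form of $(-\Delta)^{\frac\alpha2}$. Since $w_\ell$ is antisymmetric, $\psi:=w_\ell^+\one_{\Sigma_\ell}$ and its reflection belong to $H_0^{\frac\alpha2}(B)$ (see \cite{JW}), and
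$$\mathcal E(w_\ell,\psi)-\mathcal E(\psi,\psi)=C_{n,\alpha}\int_{\Sigma_\ell}\int_{\Sigma_\ell}\psi(x)\Big(\frac{\psi(y)}{|x-\bar y|^{n+\alpha}}+J(x,y)w_\ell^-(y)\Big)dx\,dy\geq0 .$$
On $O_\ell$ we have $0\le u(\bar x)<u(x)\le C\ell^{-\nu}$ and $N(\bar x,\cdot)\geq N(x,\cdot)$. Using the Sobolev inequality in the last step, we get
\begin{align*}
\mathcal E(\psi,\psi)&\le\int\big(N(x,u(x))-N(x,u(\bar x))\big)\psi\,dx\\
&\le C(\ell)\int\psi^2\,dx\le C(\ell)|O_\ell|^{\frac\alpha n}\mathcal E(\psi,\psi).
\end{align*}
Thus, for each $\ell_0>0$, there is $c>0$ such that
\begin{equation}\label{gap}
|O_\ell|=0\quad\hbox{or}\quad|O_\ell|\geq c\qquad\hbox{for every }\ell\in[\ell_0,1).
\end{equation}

The set $I:=\{\ell\in(0,1):|O_\ell|=0\}$ is closed in $(0,1)$, and by \eqref{gap} it contains all $\ell$ close to $1$. Let $\ell\in I$, and suppose that $w_\ell(x)=0$ at some $x\in B\cap\Sigma_\ell$ with $\bar x\neq0$. Since $w_\ell<0$ at the points of $\Sigma_\ell\setminus B$ whose reflection lies in $B\setminus\{0\}$, we would have
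$$0<-C_{n,\alpha}\int_{\Sigma_\ell}J(x,y)w_\ell(y)\,dy=(-\Delta)^{\frac\alpha2}w_\ell(x)=N(x,u(x))-N(\bar x,u(x))\le0 .$$
So $w_\ell<0$ a.e.\ in $B\cap\Sigma_\ell$, and therefore $|O_{\ell'}|\to0$ as $\ell'\to\ell$. By \eqref{gap}, $I$ is open, and thus $I=(0,1)$.

Any two points with $0<|y|<|x|<1$ satisfy $x\in\Sigma_\ell$ and $y=\bar x$ for some $e$ and some $\ell\in(0,1)$. Hence $u(x)\le u(y)$, and $u$ is radial by continuity.
\end{proof}

\subsection{Proof of Theorem \ref{th:ball}}

The implication (3)$\Rightarrow$(2) is Theorem \ref{th:GRSZ}(4), and (2)$\Rightarrow$(1) was noted in the introduction. To prove (1)$\Rightarrow$(3), suppose that $u$ solves \eqref{P} and that $m_\lambda\le0$.

By Lemmas \ref{lem:bound} and \ref{lem:sym}, $f:=|x|^{-s}u^{p-1}$ belongs to $\cC$, and $u=K_\lambda G_Bf$. In the variable $t=\ln|x|$, put
$$\varphi:=\tilde u,\qquad\phi:=f^\sharp=\varphi^{p-1},\qquad W:=\widetilde{Gf}=g*\phi,\qquad Z:=\varphi-W .$$
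The function $\varphi$ is continuous on $\R$, vanishes for $t\geq0$, is smooth and positive for $t<0$, and tends to $0$ at $-\infty$.

\medskip\noindent{\it Claim 1: $\varphi$, $\phi$ and $W$ belong to $W^{1,1}(\R)$.}

\smallskip\noindent Let $\delta:=(2\|g\|_{L^1(\R)})^{-1}$. By \eqref{comp}, for some $t_0<0$,
$$\varphi\le g*\big((\lambda e^{\alpha t}+\varphi^{p-2})\varphi\big)\le\delta\,g*\varphi+C\,g*\one_{[t_0,0]}.$$
Since $\varphi$ is bounded, iterating this inequality gives
$$\varphi\le C\sum_{j\geq0}\delta^jg^{*(j+1)}*\one_{[t_0,0]}\in L^1(\R).$$
As $u$ is nonincreasing, $\varphi'\le\nu\varphi$, and so $|\varphi'|\le2\nu\varphi-\varphi'$ on $(-\infty,0)$. It follows that $\varphi\in W^{1,1}(\R)$. The same is true of $\phi$, because $p>2$, and of $W$, because $g\in L^1(\R)$.

\medskip\noindent{\it Claim 2: $\int_\R\phi Z'\,dt=0$.}

\smallskip\noindent First, $\int\phi\varphi'\,dt=\frac1p\int(\varphi^p)'\,dt=0$. Next, since $g$ is even,
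$$\int\phi W'\,dt=\int\phi\,(g*\phi')\,dt=\int W\phi'\,dt=-\int\phi W'\,dt,$$
so this integral vanishes as well.

\medskip\noindent On $t<0$ we have $e^{-\sigma t}Z=R_\lambda f/h$. By Proposition \ref{prop:R}, this function is nonincreasing and nonpositive, whence
$$Z'\le\sigma Z\le0\quad\hbox{a.e.\ on }(-\infty,0).$$
Moreover, $Z$ is continuous and $Z(0)=-W(0)<0$. Since $\phi$ is positive on $(-\infty,0)$ and vanishes elsewhere, we obtain
$$\int_\R\phi Z'\,dt\le\sigma\int_\R\phi Z\,dt<0 .$$
This contradicts Claim 2 and proves the theorem.\qed

\section{Existence of extremals with negative mass}

\subsection{Compactness at the threshold}

\begin{proposition}\label{prop:blow}
Let $\alpha<2$ and $(\gamma,s)\neq(0,0)$. If $\mu_{\lambda^*}(\Omega)$ is not attained, then $m_{\lambda^*}\geq0$.
\end{proposition}

\begin{proof}
As in \cite{D,GR}, we study minimizers as $\lambda$ decreases to $\lambda^*$. Let $\lambda_{(k)}\in(\lambda^*,\lambda_1)$ tend to $\lambda^*$, and put $\mu_{(k)}:=\mu_{\lambda_{(k)}}(\Omega)$. Then $\mu_{(k)}<\mu$ and $\mu_{(k)}\to\mu$. Let $v_k\geq0$ be extremals with $\|\tilde v_k\|_p=1$. They are bounded in $\homega$, and we pass to subsequences without further mention.

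Let $v$ be their weak limit. The computation in \eqref{BL}, with $\|v\|^2-\lambda^*\int v^2\,dx$ in place of $\|v\|^2$, shows that either $v=0$ or $v$ is an extremal for $\mu_{\lambda^*}(\Omega)$. So $v=0$, $v_k\to0$ in $L^2(\Omega)$, and $\|v_k\|^2\to\mu$.

The function $u_k:=\mu_{(k)}^{1/(p-2)}v_k$ solves \eqref{P} with $\lambda=\lambda_{(k)}$. By Lemma \ref{lem:cc}, there are $r_k>0$ such that $U_k:=r_k^\nu u_k(r_k\,\cdot)$ converges in $\h$ to a positive radial function $U$. Since $U_k$ vanishes outside $r_k^{-1}\Omega$, we must have $r_k\to0$. By Lemma \ref{lem:bound}, $f_k:=|x|^{-s}u_k^{p-1}$ belongs to $X$, and
\begin{equation}\label{uk}
u_k=G_\Omega f_k+\lambda_{(k)}G_\Omega u_k=K_{\lambda_{(k)}}G_\Omega f_k .
\end{equation}
As $\lambda^*<\lambda_1$, the operators $K_{\lambda_{(k)}}$ converge in norm to $K_{\lambda^*}$. Fix $\theta\in(\frac\sigma{p-1},\sigma)$.

\medskip\noindent{\it Claim 1: $\tilde U_k\le C\min(1,|x|^{-\theta})$ for large $k$.}

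\smallskip\noindent Let $N_k:=\||x|^\theta\tilde u_k\|_\infty$, which is finite, and let $\delta>0$. By Lemma \ref{lem:bound}, for large $k$ we have $\tilde u_k\le C$ everywhere, and $\tilde u_k\le\delta$ for $|x|\geq Rr_k$. Hence
$$f_k^\sharp=\tilde u_k^{p-1}\le M_k|x|^{-\theta},\qquad\hbox{where }M_k:=\delta^{p-2}N_k+C_\delta r_k^\theta .$$
In what follows, $C$ does not depend on $\delta$ or $k$. By Lemma \ref{lem:T}(1), $Gf_k\le CM_k|x|^{-\nu-\theta}$. Since $\nu+\theta<\frac n2$, \eqref{comp} and \eqref{uk} give $\|u_k\|_{L^2(\Omega)}\le CM_k$. As $\Omega$ is bounded and $\theta<\alpha$, the function $u_k^\sharp=|x|^\alpha\tilde u_k$ satisfies
$$\|u_k^\sharp\|_2\le CM_k,\qquad\|u_k^\sharp\|_\infty\le CN_k .$$
We have $\tilde u_k\le Tf_k^\sharp+\lambda_1Tu_k^\sharp$ in $\Omega$. Multiplying by $|x|^\theta$ and using Lemma \ref{lem:St}, we get
$$N_k\le CM_k+CM_k^{2/q}N_k^{1-2/q}.$$
By Young's inequality, $N_k\le CM_k$. Choosing $\delta$ small, we conclude that $N_k\le Cr_k^\theta$, which proves the claim.

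\medskip\noindent{\it Claim 2: There is $c_1>0$ such that $w_k:=c_1^{-1}r_k^{-\sigma}Gf_k$ satisfies $0\le w_k\le CS$ and $w_k\to S$ in $L^2_{loc}(\rn)$.}

\smallskip\noindent Let $\phi_k:=\tilde U_k^{p-1}$ and $\phi:=\tilde U^{p-1}$. Then $\phi_k\to\phi$ a.e., and $\phi_k\le C\min(1,|x|^{-\tau})$ with $\tau:=(p-1)\theta>\sigma$. Set $c_1:=c_0\int|y|^\sigma\phi\,dV$. We compare
$$w_k(x)=\frac{(T\phi_k)(x/r_k)}{c_1r_k^{\sigma}|x|^{\nu}}\qquad\hbox{with}\qquad w_k^0(x):=\frac{(T\phi)(x/r_k)}{c_1r_k^{\sigma}|x|^{\nu}}.$$
By Lemma \ref{lem:T}(2), both are bounded by $CS$, and $w_k^0\to S$ pointwise since $\phi$ is radial. By the symmetry of $G$ and the bound $G\one_{B_R}\le C_Rh$,
\begin{align*}
\int_{B_R}|w_k-w_k^0|\,dx&\le C_Rr_k^{-\sigma}\int|\phi_k-\phi|(x/r_k)\,|x|^{-b}h(x)\,dx\\
&=C_R\int|\phi_k-\phi|\,|y|^\sigma\,dV,
\end{align*}
which tends to $0$ by dominated convergence. So $w_k\to S$ locally in measure. The claim follows since $S\in L^2_{loc}(\rn)$.

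\medskip\noindent{\it Claim 3: $\displaystyle\|P^\perp w_k\|^2\le\lambda_{(k)}\int_\Omega Pw_k\,K_{\lambda_{(k)}}Pw_k\,dx$.}

\smallskip\noindent By H\"older's inequality and the definition of $\mu$,
$$\|Gf_k\|^2=\int f_kGf_k\,dx\le\mu^{-1/2}\|\tilde u_k\|_p^{p-1}\|Gf_k\| .$$
Since $\|\tilde u_k\|_p^{p-2}=\mu_{(k)}<\mu$, it follows that $\int f_kGf_k\,dx\le\|\tilde u_k\|_p^p=\int f_ku_k\,dx$. Using \eqref{uk} and \eqref{sym}, we deduce that
$$0\le\int f_k(u_k-Gf_k)\,dx=\lambda_{(k)}\int_\Omega G_\Omega f_k\,K_{\lambda_{(k)}}G_\Omega f_k\,dx-\|P^\perp Gf_k\|^2 .$$
Dividing by $c_1^2r_k^{2\sigma}$ gives the claim.

\medskip\noindent By \eqref{comp}, $0\le Pw_k\le w_k\le CS$. So Claim 3 shows that $\|P^\perp w_k\|$ is bounded, and Lemma \ref{lem:proj} applies. Passing to the limit in Claim 3, by weak lower semicontinuity, we find
$$\|Y\|^2\le\lambda^*\int_\Omega H_0\,K_{\lambda^*}H_0\,dx .$$
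By \eqref{massformula}, this says that $m_{\lambda^*}\geq0$.
\end{proof}

\subsection{Proof of Theorem \ref{th:alt}}

By Theorem \ref{th:ball} and \eqref{basic}, we have $\lambda^*(B)=\lm(B)$ and $\mu_{\lambda^*}(B)=\mu$. After scaling, this is \eqref{remainder} on centered balls, with the optimal constant. For a general $\Omega$, replace $|u|$ by its symmetric decreasing rearrangement, which is supported in the centered ball of volume $|\Omega|$. This does not increase $\|(-\Delta)^{\frac\alpha4}u\|_{L^2}$ (see \cite{AL}), preserves $\int u^2\,dx$, and does not decrease $\|\tilde u\|_2$ or $\|\tilde u\|_p$. As $\gamma\geq0$, item (1) follows.

If $\lambda^*<\lm$, then $m_{\lambda^*}<0$, and $\mu_{\lambda^*}(\Omega)$ is attained by Proposition \ref{prop:blow}. Together with \eqref{basic}, this proves (2).\qed

\subsection{Proof of Theorem \ref{th:neg}}

Here $0<\alpha\le2$, and the constants $c,C>0$ depend only on $n,\alpha,\gamma,s$ and $D$. Note that $\Omega\subset B_R(0)$ with $R:=\operatorname{diam}D$.

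We first test with the first eigenfunction $e_1$, as in Cerami-Fortunato-Struwe \cite{CFS}. By H\"older's inequality,
$$\int_\Omega e_1^2\,dx=\int|x|^\alpha\tilde e_1^2\,dV\le\big\||x|^\alpha\one_{B_R}\big\|_{\frac p{p-2}}\|\tilde e_1\|_p^2\le C\|\tilde e_1\|_p^2 .$$
Therefore $\mu=\mu_{\lambda^*}(\Omega)\le C(\lambda_1-\lambda^*)$, which is the first estimate.

Since $D$ is smooth and bounded, $|B_{2d}(0)\setminus\Omega|\geq cd^n$. As $Y=S$ outside $\Omega$, Hardy's inequality gives
$$\|Y\|^2\geq(\gamma_H(\alpha)-\gamma)\int_{\rn\setminus\Omega}\frac{dx}{|x|^{n+2\sigma}}\geq c\,d^{-2\sigma}.$$
On the other hand, $\int_\Omega H_0^2\,dx\le\int_{B_R}S^2\,dx\le C$, because $\beta_+<\frac n2$. Also, since $\gamma\geq0$, $\lambda_1(\Omega)$ is at most the first Dirichlet eigenvalue of $(-\Delta)^{\frac\alpha2}$ on $D$. So \eqref{massformula} yields
$$m_\lambda\le\frac{C}{\lambda_1-\lambda}-c\,d^{-2\sigma}\qquad\hbox{for all }\lambda\in[0,\lambda_1).$$
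Recall that $2\sigma=\beta_+-\beta_-$. Taking $\lambda=\lm$ gives the second estimate. Taking $\lambda=\lambda^*$ and using the first estimate gives the third, provided $d$ is small.

In particular $m_{\lambda^*}<0$. For $\alpha<2$, Theorem \ref{th:alt} then shows that $E(\Omega)=[\lambda^*,\lambda_1)$. For $\alpha=2$ we use instead \cite[Theorem 3]{GR}. It states that, if $s>0$ or $\gamma>0$, and if $\frac{(n-2)^2}4-1<\gamma<\frac{(n-2)^2}4$, then $\lambda^*>0$, and $m_{\lambda^*}=0$ unless $\mu_{\lambda^*}(\Omega)$ is attained. The lower bound on $\gamma$ is exactly the condition $\beta_+<\frac n2$, so the same conclusion holds.\qed

\end{document}
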